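# A short proof that biclique-free graphs of bounded induced matching treewidth have bounded tree-independence number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrishami, Briański, Czyżewska, McCarty, Milanič, Rzążewski and Walczak proved that a graph with no induced $K_{t,t}$ and with induced matching treewidth at most $\mu$ has tree-independence number bounded in terms of $\mu$ and $t$. We give a one-page proof that uses only the definitions and the pigeonhole principle. It yields the explicit bound $(\mu+1)t^{2\mu}$. A variant gives $O_t(\mu^{t+1})$, improving the previous bound $O_t(\mu^{2t^2-2t})$ for every $t\ge 2$.

## 1. Introduction

Graphs are finite and simple. We write $N(v)$ for the set of neighbours of $v$, and put $N[v]=N(v)\cup\{v\}$ and $N(U)=\bigcup_{u\in U}N(u)$. For a vertex set $X$, let $\alpha(X)$ be the largest size of an independent subset of $X$. A graph is *$K_{t,t}$-free* if it has no **induced** $K_{t,t}$. A matching is *induced* if no edge of the graph joins two different edges of the matching. It *touches* $X$ if each of its edges has an end in $X$.

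A *tree decomposition* of $G$ is a tree $T$ with a *bag* $X\subseteq V(G)$ at each node, such that every edge of $G$ lies in a bag and, for every vertex $v$, the nodes whose bags contain $v$ form a nonempty subtree $T_v$.

- The *tree-independence number* $\text{tree-}\alpha(G)$ is the least $k$ such that some tree decomposition has $\alpha(X)\le k$ for all bags $X$ [4, 10].
- The *induced matching treewidth* $\text{tree-}\mu(G)$ is the least $k$ such that some tree decomposition has no bag touched by an induced matching with more than $k$ edges [7, 10].

We prove the following.

**Theorem 1.** *Let $\mu$ and $t$ be positive integers. Every $K_{t,t}$-free graph $G$ with $\text{tree-}\mu(G)\le\mu$ satisfies*
$$\text{tree-}\alpha(G)<(\mu+1)\,t^{2\mu}.$$

This is Theorem 1.1 of Abrishami et al. [1], conjectured by Lima et al. [7], with the explicit value $\mathsf K(\mu,t)=(\mu+1)t^{2\mu}$. The $\chi$-boundedness theorem in [1] is a separate result with an independent proof, and we do not treat it here.

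### Previous proofs

| Source | Bound | Tools |
|---|---|---|
| Abrishami et al. [1] | nested Ramsey numbers | Kőnig's theorem; two lemmas derived from the multicolour Ramsey theorem |
| Alon, Milanič, Rzążewski [2] | $O_t(\mu^{3t^2+1})$ | the scheme of [1]; the Kővári–Sós–Turán and Turán theorems; random sampling |
| Niu, Wang [8, Thm. 1.4] | $t^{O_\mu(1)}$ | the scheme of [1]; a Ramsey theorem of Hons for bounded VC-dimension; independent transversals; colouring an auxiliary graph |
| Niu, Wang [8, Thm. 1.2] | $O_t(\mu^{2t^2-2t})$ | a lemma of [2]; a partition lemma of Hajebi and Spirkl; bramble duality |
| Nikabadi, Rzążewski [9] | qualitative | hitting-set lemmas of Hajebi and Spirkl [5]; a separator theorem from [3] |

The last two rows prove more general statements, about sim-width and induced packing treewidth, which we do not recover.

### What is new

The scheme of [1] starts with a maximum independent set of $G$. It calls a vertex *light* if its neighbourhood has small independence number, and *heavy* otherwise. In each bag, the light members of the maximum independent set are replaced by their neighbourhoods. Bounding the new bags takes three estimates, Kőnig's theorem and two extraction lemmas. One lemma finds an induced matching inside a large matching. The other finds an independent set that meets many given independent sets in many vertices.

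We keep the light/heavy distinction and the replacement operation, and make two changes.

1. **We use any inclusion-maximal independent set of light vertices** in place of a maximum independent set. This set dominates all other light vertices. A single private-neighbour argument, run in a suitable order, then controls everything it dominates in a new bag. The estimate that needed Kőnig's theorem and matching extraction [1, Claim 3.3] is no longer needed.
2. **For heavy vertices we build the induced matching directly**, one edge at a time (Lemma 2). This removes the remaining uses of both extraction lemmas.

The private-neighbour argument refines [1, Claim 3.4]. The elementary count $(*)$ below also appears in Niu and Wang's greedy construction of independent transversals [8, Section 4]. Here it is the only use of $K_{t,t}$-freeness.

The approach of [9] gives a short deduction of the qualitative theorem from two cited results. A lemma of [5] covers the edges meeting a bag by a vertex set of bounded independence number, and [3] turns the resulting balanced separators into a tree decomposition. We need neither result: the sets $X'$ below are such covers, given by a formula, and they already fit together along the original tree.

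Section 2 is the whole proof. Section 3 contains two quantitative complements that are not needed for Theorem 1.

## 2. The proof

**Lemma 2.** *Let $t\ge1$ and $k\ge 0$ be integers, and let $A$ be an independent set in a $K_{t,t}$-free graph $G$. If $|A|\ge t^{2k}$ and $\alpha(N(a))\ge t^{2k}$ for all $a\in A$, then some induced matching with $k+1$ edges touches $A$.*

*Proof.* Say that a vertex $v$ *spoils* a set $J$ if $|J\setminus N(v)|<|J|/t$.

> $(*)$ If $I$ and $J$ are independent sets, not necessarily disjoint, and $|J|=tr$ for a positive integer $r$, then at most $t-1$ vertices of $I$ spoil $J$.

Indeed, $t$ such vertices would have at least $tr-t(r-1)=t$ common neighbours in $J$, giving an induced $K_{t,t}$.

We use induction on $k$. For $k=0$, take any edge at a vertex of $A$. Now let $k\ge1$ and $m=t^{2k-2}$. Fix a set $B\subseteq A$ of size $tm$ and, for each $a\in A$, an independent set $J_a\subseteq N(a)$ of size $t^2m$. We choose an edge $uv$ by applying $(*)$ twice.

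- Since $|A|>(t-1)\,tm$, some $u\in A$ spoils none of the $tm$ sets $J_b$ with $b\in B$. For each $b\in B$, choose $J'_b\subseteq J_b\setminus N(u)$ of size $tm$.
- Since $|J_u|=t^2m>(t-1)(tm+1)$, some $v\in J_u$ spoils neither $B$ nor any of the $tm$ sets $J'_b$.

Let $G'=G-(N(u)\cup N(v))$. As $u$ has no neighbour in $B$, the set $A'=B\setminus N(v)$ lies in $G'$. We have $|A'|\ge m$, and for each $b\in A'$ the set $J'_b\setminus N(v)$ is an independent set of at least $m$ neighbours of $b$ in $G'$. By induction, $G'$ has an induced matching with $k$ edges that touches $A'$. Since $G'$ contains neither $u$, nor $v$, nor any of their neighbours, we may add the edge $uv$. ∎

*Proof of Theorem 1.* Fix a tree decomposition, with tree $T$, that witnesses $\text{tree-}\mu(G)\le\mu$. Put $n=t^{2\mu}$. Call a vertex $v$ *light* if $\alpha(N(v))<n$, and *heavy* otherwise. Let $S$ be an inclusion-maximal independent set of light vertices. Replace each bag $X$ by
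$$X'=(X\setminus S)\cup N(X\cap S),$$
and for each $s\in S$ attach a new leaf with bag $N[s]$ to some node of the original subtree $T_s$.

The result is a tree decomposition. A vertex $s\in S$ now lies only in its own leaf bag, which contains all edges at $s$. All other edges remain in their bags. A vertex $v\notin S$ occupies $T_v$ together with, for each neighbour $s\in S$, the subtree $T_s$ and the leaf of $s$. This set of nodes is connected, because each such $T_s$ meets $T_v$.

Each new leaf bag has $\alpha(N[s])\le n$, since $s$ is light. It remains to bound an independent set $I$ in a bag $X'$. Write $I_0=I\setminus N(S)$ and $I_1=I\cap N(S)$.

*Bounding $I_0$.* The vertices of $I_0$ lie in $X\setminus S$ and have no neighbour in $S$. By the maximality of $S$, they are heavy. No induced matching with $\mu+1$ edges touches $X$, so Lemma 2 gives $|I_0|<n$.

*Bounding $I_1$.* Start with $U=S$, so that $I_1\subseteq N(U)$. Examine the vertices of $S$ one at a time, **those outside $X$ first**, and delete each from $U$ if this preserves $I_1\subseteq N(U)$.

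Each surviving vertex $s$ was kept because, when it was examined, it was the only neighbour in $U$ of some $v_s\in I_1$. This remains true for the final set $U$. As $U$ and $I_1$ are disjoint independent sets, the edges $sv_s$ with $s\in U$ form an induced matching.

This matching touches $X$. Indeed, if $s\notin X$, then all of $X\cap S$ was still in $U$ when $s$ was examined. Hence $v_s\notin N(X\cap S)$, and $v_s\in X'$ forces $v_s\in X$.

Therefore $|U|\le\mu$. Since $I_1\subseteq N(U)$ and the vertices of $U$ are light, $|I_1|\le\mu(n-1)$. Altogether, $|I|<(\mu+1)n$. ∎

## 3. Quantitative complements

### Fixed $t$

The proof of Theorem 1 uses the value of $n$ only when it invokes Lemma 2. Changing that lemma gives a bound polynomial in $\mu$, which improves those in [2] and [8].

**Theorem 3.** *Under the hypotheses of Theorem 1, $\text{tree-}\alpha(G)<(\mu+1)\,t\,(12\mu)^t$.*

*Proof.* Put $n=t(12\mu)^t$. Let $A$ be an independent set of size $n$, and for each $a\in A$ let $J_a\subseteq N(a)$ be an independent set of size $n$. It suffices to find an induced matching with $\mu+1$ edges that touches $A$.

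The Kővári–Sós–Turán theorem [6] states that an $n\times n$ zero-one matrix with no all-ones $t\times t$ submatrix has at most $(t-1)^{1/t}n^{2-1/t}+tn$ ones. It applies to the adjacency matrix between any two independent $n$-sets of $G$, disjoint or not. So two vertices chosen uniformly and independently, one from each set, are adjacent with probability at most
$$(t/n)^{1/t}+t/n\le \frac1{6\mu}.$$

Independently for $i=1,\dots,2\mu$, choose $a_i\in A$ uniformly and then $b_i\in J_{a_i}$ uniformly. Say that distinct indices $i,j$ *conflict* if at least one of $a_ib_j$, $a_jb_i$, $b_ib_j$ is an edge. Each of these three events has probability at most $1/(6\mu)$: condition on $a_j$, on $a_i$, and on both, respectively. The expected number of conflicting pairs is thus at most
$$\binom{2\mu}{2}\frac{1}{2\mu}<\mu.$$

Take an outcome with at most $\mu-1$ conflicting pairs, and discard one index from each such pair. At least $\mu+1$ indices remain. Their edges $a_ib_i$ are pairwise disjoint: no $b_i$ lies in $A$, and either of $a_i=a_j$ and $b_i=b_j$ would make $a_ib_j$ an edge. Since $A$ is independent and no conflict remains, these edges form an induced matching. ∎

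### Fixed $\mu$

The exponent $2\mu$ in Theorem 1 is optimal up to a factor of at most $4$. To show this, we change the edge probability in the random construction of [2, Section 5].

**Proposition 4.** *Fix $\mu\ge1$. For all large $t$ there is a $K_{t,t}$-free graph $G$ with $\text{tree-}\mu(G)\le\mu$ and $\text{tree-}\alpha(G)=\Omega_\mu\big((t/\ln t)^{\mu/2}\big)$.*

*Proof.* Let $q=\mu\ln t/t$ and $r=\lfloor q^{-\mu/2}/2\rfloor$. Delete each edge of $K_{r,r}$ independently with probability $q$. For large $t$:

- An induced matching with $\mu+1$ edges exists with probability at most $(r^2q^\mu)^{\mu+1}\le 1/16$.
- A copy of $K_{t,t}$ exists with probability at most $r^{2t}e^{-qt^2}=(r^2t^{-\mu})^t\le4^{-t}$.
- More than half of the edges are deleted with probability at most $2q$, by Markov's inequality.

So some outcome $G$ avoids all three events. The decomposition with a single bag shows that $\text{tree-}\mu(G)\le\mu$.

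A graph with a tree decomposition whose bags have size at most $w$ is $(w-1)$-degenerate, so it has at most $w$ times as many edges as vertices. Our graph has $2r$ vertices and at least $r^2/2$ edges. Hence each of its tree decompositions has a bag of size at least $r/4$. Since $G$ is bipartite, $\text{tree-}\alpha(G)\ge r/8$. ∎
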